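\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oD}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\tE}{\tilde{\mathbf{E}}}
\newcommand{\tB}{\tilde{\mathbf{B}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
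\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Variational Proof of the Linear Stability Criterion\\ for a Hot Plasma in a Solid Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and Strauss found a necessary and sufficient condition for the spectral stability of toroidally symmetric equilibria of the relativistic Vlasov--Maxwell system in a solid torus with a reflecting, perfectly conducting wall. We give a short, self-contained proof of their theorem. The growing modes correspond to the eigenvectors with negative eigenvalue of a single Hermitian form. An orthogonal projection reduces the sign of this form to their condition. When the condition fails, minimizing the form produces a growing mode.
\end{abstract}

\tableofcontents

\section{Introduction}

Whether a confined plasma is stable is one of the basic questions of fusion research. At high temperature collisions are rare, and the densities $f^\pm(t,x,v)$ of ions and electrons obey the relativistic Vlasov--Maxwell system
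\begin{gather*}
\partial_t f^\pm+\hat v\cdot\nabla_x f^\pm\pm(\vE+\hat v\times\vB)\cdot\nabla_v f^\pm=0,\\
\partial_t\vE-\nabla\times\vB=-\vj,\qquad \partial_t\vB+\nabla\times\vE=0,\qquad \nabla\cdot\vE=\rho,\qquad \nabla\cdot\vB=0,\\
\rho=\int_{\RR^3}(f^+-f^-)\dd v,\qquad \vj=\int_{\RR^3}\hat v\,(f^+-f^-)\dd v.
\end{gather*}
Here $v\in\RR^3$ is the momentum, $\langle v\rangle=\sqrt{1+|v|^2}$ and $\hat v=v/\langle v\rangle$. The position $x$ ranges over the solid torus
$$
\Omega=\{x\in\RR^3:\ (R-a)^2+x_3^2<1\},\qquad R=\sqrt{x_1^2+x_2^2},\quad a>1.
$$
With $n$ the outward normal and $\bar v=v-2(v\cdot n)n$, the specular and perfect conductor conditions are
$$
f^\pm(t,x,v)=f^\pm(t,x,\bar v),\qquad \vE\times n=0,\qquad \vB\cdot n=0,\qquad x\in\partial\Omega.
$$

In domains without boundary, Lin and Strauss \cite{LS1,LS2} showed that a symmetric equilibrium which decreases with the particle energy is spectrally stable exactly when a certain operator $\cL^0$, acting on functions of $x$ alone, is nonnegative. Nguyen and Strauss proved the corresponding theorem for the torus \cite{NS}, and Zhang extended it to other axisymmetric domains \cite{Zh}. {\em The purpose of this paper is to give a simple proof of the theorem of Nguyen and Strauss.}

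In \cite{NS}, stability is deduced from the energy and Casimir invariants, and a separate computation shows that growth rates are real. For instability, the Vlasov equation is integrated along reflected trajectories, which gives an indefinite matrix of operators depending on the growth rate $\lambda$. Part of the matrix is truncated to finite dimensions, its negative eigenvalues are followed as $\lambda$ runs from $0$ to $\infty$, and the truncation is then removed.

The work closest to ours takes a Hamiltonian point of view. Lin \cite{Lin} recovered the criteria of \cite{LS1,LS2}, without boundary, from the index theorem of Lin and Zeng \cite{LZ} for separable Hamiltonian systems. Holmer and Zhang \cite{HZ} recently developed this approach in a nonrelativistic setting that allows walls. They take the reflected particle flow as a hypothesis, realize the self-adjoint second-order operator of \cite{LZ} explicitly, and study its spectrum. These theories also describe the evolution and the rest of the spectrum, which we do not attempt.

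We use several ideas from this literature. The splitting by parity in $v$ goes back to Antonov \cite{An}. For plasmas it is used, together with the shift of the density in \eqref{mode}, in \cite{LS1,NS,Lin,HZ}. Our form $\cW$ is the toroidal version of a functional in \cite{LS1} and \cite[Section~3]{Lin}. Lemma~\ref{lem-min} is the projection computation of \cite[Section~2.5]{HZ}, whose remainder term is absent in the torus.

The simplification comes from two observations. First, $\cW$ can be minimized directly, in the manner of the classical energy principle of magnetohydrodynamics \cite{BFKK}, even though its domain is not compactly embedded in $L^2$. This replaces both the continuation argument and the Hamiltonian spectral theory. Second, all the analysis of the reflecting wall reduces to one uniqueness lemma, proved locally by renormalization in the spirit of \cite{DL,Mi}. No trajectory has to be followed for more than a short time.

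\subsection{Toroidal symmetry}

We write $x=(R\cos\varphi,R\sin\varphi,r\sin\theta)$ with $R=a+r\cos\theta$, and let $e_r,e_\theta,e_\varphi$ be the associated unit vectors. Thus $n=e_r$. A function of $x$ or of $(x,v)$, or a vector field, is {\em symmetric} if it is invariant under the rotations about the $x_3$-axis. The rotations act on $x$ and $v$ simultaneously. All densities and fields are assumed symmetric, and a subscript $\tau$ marks the symmetric elements of a function space. A field is {\em toroidal} if it is parallel to $e_\varphi$, and {\em poloidal} if it is orthogonal to $e_\varphi$. The words {\em even} and {\em odd} refer to the reflection
\begin{equation}\label{parity}
(v_r,v_\theta,v_\varphi)\mapsto(-v_r,-v_\theta,v_\varphi).
\end{equation}

\subsection{Equilibria}

The equilibria are those of \cite{NS}:
\begin{equation}\label{equil}
\begin{gathered}
\vE^0=-\nabla\phi^0,\qquad \vB^0=\nabla\times(A^0_\varphi e_\varphi),\qquad f^{0,\pm}=\mu^\pm(e^\pm,p^\pm),\\
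e^\pm=\langle v\rangle\pm\phi^0,\qquad p^\pm=R(v_\varphi\pm A^0_\varphi).
\end{gathered}
\end{equation}
The profiles $\mu^\pm\in C^1(\RR^2)$ are nonnegative and satisfy, for some $\gamma>3$,
\begin{equation}\label{mu}
\mu^\pm_e<0,\qquad |\mu^\pm|+|\mu^\pm_e|+|\mu^\pm_p|\le\frac{C}{1+|e|^\gamma}.
\end{equation}
The symmetric potentials $\phi^0,A^0_\varphi\in C(\overline\Omega)$ solve
\begin{equation}\label{equil-eq}
-\Delta\phi^0=\int(f^{0,+}-f^{0,-})\dd v,\qquad (-\Delta+R^{-2})A_\varphi^0=\int\hat v_\varphi(f^{0,+}-f^{0,-})\dd v,
\end{equation}
with $\phi^0$ and $RA^0_\varphi$ constant on $\partial\Omega$. It follows that $\vE^0,\vB^0\in C^1(\overline\Omega)$; see Appendix~\ref{app-eq}. The transport operators
$$
\oD^\pm=\hat v\cdot\nabla_x\pm(\vE^0+\hat v\times\vB^0)\cdot\nabla_v
$$
are therefore divergence-free $C^1$ vector fields, and they annihilate $e^\pm$ and $p^\pm$. From now on $\mu_e^\pm$ and $\mu_p^\pm$ are evaluated at $(e^\pm,p^\pm)$. They are even and bounded by $C\langle v\rangle^{-\gamma}$.

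\subsection{Spaces and operators}

Functions are complex-valued. Let $\cC$ be the set of compactly supported $C^1$ functions on $\overline\Omega\times\RR^3$ that satisfy the specular condition. Let $g,q$ be symmetric and locally integrable, meaning integrable on compact subsets of $\overline\Omega\times\RR^3$. We say that $\oD^\pm g=q$ {\em weakly} if
\begin{equation}\label{weak}
\iint_{\Omega\times\RR^3}(g\,\oD^\pm h+q\,h)\dd v\dd x=0\qquad\text{for all }h\in\cC.
\end{equation}
This includes the specular condition on $g$. By averaging over rotations, it is enough to use symmetric test functions, both here and in the Maxwell equations.

Let $\cH^\pm$ be the space of symmetric functions that are square integrable for the measure $|\mu_e^\pm|\dd v\dd x$. The domain of $\oD^\pm$ consists of those $g\in\cH^\pm$ whose weak derivative $\oD^\pm g$ lies in $\cH^\pm$. (In \cite{NS} the identity \eqref{weak} is written with the weight $|\mu_e^\pm|$. This is equivalent, by Lemma~\ref{lem-basic}{\em(ii)}.) Let $\cP^\pm$ be the orthogonal projection onto $\ker\oD^\pm$. We treat the two species together by setting
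$$
\cH=\cH^+\oplus\cH^-,\qquad \oD=\oD^+\oplus\oD^-,\qquad \cP=\cP^+\oplus\cP^-.
$$
A single function $h$ is identified with the pair $(h,h)$. The inner products of $\cH$ and $L^2(\Omega)$ are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$.

Put $m(x)=R\sum_\pm\int\hat v_\varphi\mu_p^\pm\dd v$, a bounded function. The operators in the criterion are
\begin{equation}\label{ops}
\begin{aligned}
\cA_1^0h&=\Delta h-\sum_\pm\int|\mu_e^\pm|\,(1-\cP^\pm)h\dd v,\\
\cA_2^0h&=(-\Delta+R^{-2}-m)h+\sum_\pm\int|\mu_e^\pm|\,\hat v_\varphi\cP^\pm(\hat v_\varphi h)\dd v,\\
\cB^0h&=\sum_\pm\int|\mu_e^\pm|\,\hat v_\varphi(1-\cP^\pm)h\dd v,\\
\cL^0&=\cA_2^0-\cB^0(\cA_1^0)^{-1}(\cB^0)^*.
\end{aligned}
\end{equation}
All the integral terms are bounded operators on $L^2_\tau(\Omega)$, and $\cA_1^0,\cA_2^0,\cL^0$ have the domain $\cX=H^2_\tau\cap H^1_0$. The inverse exists because $-\cA_1^0$ is the Dirichlet operator $-\Delta$ plus a bounded nonnegative operator. Thus $\cL^0$ is $-\Delta$ plus a bounded symmetric operator. Its quadratic form extends continuously from $\cX$ to $H^1_{0,\tau}$, and we denote the extension by $\cL^0[u]$. By density, $\cL^0\ge0$ if and only if $\cL^0[u]\ge0$ for all $u\in H^1_{0,\tau}$.

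A {\em growing mode} is a nonzero solution $e^{\lambda t}(f^\pm,\vE,\vB)$ of the linearized system with $\re\lambda>0$, $f^\pm\in\cH^\pm$ and $\vE,\vB\in L^2_\tau(\Omega;\CC^3)$. As in \cite{NS}, the equations and boundary conditions hold in the weak sense:
\begin{align}
&(\lambda+\oD^\pm)f^\pm=\mp(\vE+\hat v\times\vB)\cdot\nabla_vf^{0,\pm}&&\text{weakly},\label{vlasov}\\
&\nabla\times\vE+\lambda\vB=0,\qquad\nabla\cdot\vB=0&&\text{in }\RR^3,\label{faraday}\\
&\nabla\times\vB-\lambda\vE=\vj,\qquad\nabla\cdot\vE=\rho&&\text{in }\Omega.\label{ampere}
\end{align}
In \eqref{faraday} the fields are extended by zero, which is the weak form of the perfect conductor condition. We shall see that \eqref{vlasov} and \eqref{faraday} force $f^\pm$ to be integrable in $v$, so that $\rho$ and $\vj$ are defined. We have no need to fix a gauge. The potentials used in \cite{NS} are recovered in Appendix~\ref{app-pot}.

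Our proof rests on one Hermitian form. Define
$$
\cJ k=\sum_\pm\int|\mu_e^\pm|\,\hat v\,k^\pm\dd v\quad(k\in\cH),\qquad \cK b=\nabla\times(be_\varphi)\quad(b\in H^1_\tau).
$$
The operator $\cJ$ is bounded from $\cH$ to $L^2_\tau(\Omega;\CC^3)$, and $\cJ^*\vE=\hat v\cdot\vE$. It sends odd functions to poloidal fields and even functions to toroidal fields. Let
$$
\cY=H^1_{0,\tau}\times\{y\in\dom\oD:\ y\text{ odd}\}\times H^1_\tau.
$$
For $\xi=(u,y,b)\in\cY$ set $\|\xi\|^2=\|u\|_{L^2}^2+\|y\|_\cH^2+\|b\|_{L^2}^2$ and
\begin{equation}\label{W}
\cW(\xi)=\int_\Omega\Big(|\nabla u|^2+(R^{-2}-m)|u|^2\Big)\dd x+\|\hat v_\varphi u+\oD y\|_\cH^2+\|\cK b-\cJ y\|_{L^2}^2 .
\end{equation}
The sesquilinear forms associated with $\|\xi\|^2$ and $\cW(\xi)$ are written $(\xi,\xi')$ and $\cW(\xi,\xi')$.

\subsection{Main results}

The first result is \cite[Theorem~1.1]{NS}, with the same hypotheses.

\begin{theorem}\label{thm-main}
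Let $(f^{0,\pm},\vE^0,\vB^0)$ be an equilibrium satisfying \eqref{equil}--\eqref{equil-eq}, with $\mu^\pm\in C^1(\RR^2)$ and $\phi^0,A^0_\varphi\in C(\overline\Omega)$.

(i) If $\cL^0\ge0$, the linearized system has no growing mode.

(ii) The exponent $\lambda$ of every growing mode is real.

(iii) If $\cL^0\not\ge0$, the linearized system has a growing mode.
\end{theorem}

The proof also identifies the fastest growth rate.

\begin{theorem}\label{thm-rate}
If $\cL^0\not\ge0$, there is a largest exponent $\lambda_*$ of a growing mode, and
$$
-\lambda_*^2=\min\{\cW(\xi):\ \xi\in\cY,\ \|\xi\|=1\}.
$$
\end{theorem}

Section~\ref{sec-system} shows that the growing modes are the solutions of $\cW(\xi,\cdot)=-\lambda^2(\xi,\cdot)$. Section~\ref{sec-stab} shows that the infimum of $\cW$ over $(y,b)$ is $\cL^0[u]$ and deduces parts {\em(i)} and {\em(ii)}. Section~\ref{sec-instab} minimizes $\cW$ and proves the remaining statements. We use only textbook facts about Hilbert spaces, ordinary differential equations, Sobolev spaces and the Dirichlet problem, and no result of \cite{NS}.

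\section{The symmetric system}\label{sec-system}

\subsection{The Vlasov operators}

In the first two lemmas we fix one species and omit the sign from $\oD^\pm,e^\pm,p^\pm$.

\begin{lemma}\label{lem-basic}
(i) If $g\in\cC$ is symmetric, or if $g\in H^1_\tau(\Omega)$ does not depend on $v$, then the usual derivative $\oD g$ is also the weak one.

(ii) If $\oD g=q$ weakly and $\zeta\in C(\RR^2)$, then $\oD(\zeta(e,p)g)=\zeta(e,p)q$ weakly.

(iii) The weak derivative $\oD$ anticommutes with the reflection \eqref{parity}.
\end{lemma}

\begin{proof}
Part {\em(i)} is the divergence theorem, because the boundary integrand $gh\hat v_r$ changes sign with $v_r$. For {\em(ii)} with $\zeta\in C^1$, replace $h$ in \eqref{weak} by $\zeta(e,p)h\in\cC$. A continuous $\zeta$ is a locally uniform limit of $C^1$ functions, and we may pass to the limit.

For {\em(iii)}, let $\sigma$ be the reflection $x_2\mapsto-x_2$ and let $T(x,v)=(\sigma x,-\sigma v)$. On symmetric functions, composition with $T$ is the reflection \eqref{parity}. The equilibrium fields are symmetric and poloidal, so $\vE^0(\sigma x)=\sigma\vE^0(x)$ and $\vB^0(\sigma x)=\sigma\vB^0(x)$. Since $\sigma$ reverses cross products, $\oD(h\circ T)=-(\oD h)\circ T$ for $h\in\cC$. Finally, $T$ preserves $\cC$ and Lebesgue measure.
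\end{proof}

\begin{lemma}\label{lem-unique}
Let $g$ be symmetric and locally integrable. If $\re\lambda\ne0$ and $(\lambda+\oD)g=0$ weakly, then $g=0$.
\end{lemma}

\begin{proof}
Put $\beta=|g|^2/(1+|g|^2)$ and $N=\{v=0\}\cup\{x\in\partial\Omega,\ v_r=0\}$. We claim that
\begin{equation}\label{renorm}
\iint\beta\,\oD h\dd v\dd x=2\re\lambda\iint\beta(1-\beta)\,h\dd v\dd x
\end{equation}
for every $h\in\cC$ whose support does not meet $N$.

Fix $(x,v)\notin N$. If $x\in\Omega$, let $\Sigma$ be a small piece of a hyperplane through $(x,v)$ transversal to $\oD$. If $x\in\partial\Omega$, treat $(x,v)$ and $(x,\bar v)$ together, label them so that $v_r>0$, and let $\Sigma$ be a small neighborhood of $(x,v)$ in $\partial\Omega\times\RR^3$. For $z\in\Sigma$ and small $|s|$, assign the coordinates $(s,z)$ to the state at time $s$ of the particle that reaches $z$ at time $0$. In the boundary case the particle is reflected at that moment.

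In the interior case this is a $C^1$ chart. In the boundary case, $s\le0$ and $s\ge0$ are $C^1$ charts of neighborhoods of $(x,v)$ and $(x,\bar v)$ in $\overline\Omega\times\RR^3$, and the specular condition is continuity across $s=0$. In both cases $\oD=\partial_s$. Since $\oD$ is divergence-free, $\dd v\dd x=\dd s\dd\omega(z)$, where $\omega$ is the flux through $\Sigma$. At the boundary, $\dd\omega=|\hat v_r|\dd S_x\dd v$ is invariant under $v\mapsto\bar v$, so the same $\omega$ serves for both signs of $s$.

Compactly supported $C^1$ functions of $(s,z)$ belong to $\cC$. Testing with them gives $\partial_sg=-\lambda g$. Hence $g=e^{-\lambda s}g_0(z)$ almost everywhere, and $\partial_s\beta=-2\re\lambda\,\beta(1-\beta)$. Integration by parts in $s$ proves \eqref{renorm} for $h\in\cC$ supported in one coordinate patch. A partition of unity built from $C^1$ functions of $(s,z)$ proves the claim.

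Now let $0\le\zeta\in C^1_c(\RR)$, and let $\chi$ be smooth with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For small $\epsilon>0$ we apply \eqref{renorm} to
$$
h_\epsilon=\zeta(e)\,\chi\Big(\frac{|v|^2}{\epsilon^2}\Big)\,\chi\Big(\frac{(1-r)^2+v_r^2}{\epsilon^2}\Big)\in\cC.
$$
Since $\oD\zeta(e)=0$, the function $\oD h_\epsilon$ is $O(\epsilon^{-1})$ and is supported on a set of measure $O(\epsilon^2)$. As $0\le\beta<1$, letting $\epsilon\to0$ gives $\iint\beta(1-\beta)\zeta(e)\dd v\dd x=0$. Therefore $\beta=0$.
\end{proof}

\begin{corollary}\label{cor-skew}
The operator $\oD$ is skew-adjoint on $\cH$. If $\re\lambda>0$ and $q\in\cH$, every locally integrable weak solution of $(\lambda+\oD)k=q$ belongs to $\dom\oD$.
\end{corollary}

\begin{proof}
Let $\oD_0$ be the restriction of $\oD$ to pairs of symmetric functions in $\cC$, which are dense in $\cH$. Apply Lemma~\ref{lem-basic}{\em(i)} and {\em(ii)}, with $\zeta=|\mu_e^\pm|$ and $\zeta=1/|\mu_e^\pm|$. This shows that $\oD_0$ is skew-symmetric and that $\oD_0^*=-\oD$. By Lemma~\ref{lem-unique}, $\ker(\oD_0^*\pm1)=\{0\}$. The basic criterion for essential self-adjointness \cite[Section~VIII.2]{RS}, applied to $i\oD_0$, shows that $\oD$ is skew-adjoint. In particular $(\lambda+\oD)^{-1}q\in\dom\oD$ exists, and it equals $k$ by Lemma~\ref{lem-unique}.
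\end{proof}

Skew-adjointness is also asserted in \cite[Section~2.4]{NS}. We have proved it in full because it requires test functions to be dense in the graph norm, and not only in $\cH$. By Lemma~\ref{lem-basic}{\em(iii)}, the even and odd parts of an element of $\dom\oD$ lie in $\dom\oD$, the operator $\oD$ reverses parity, and $\cP$ preserves it.

\subsection{The Maxwell operators}

On symmetric fields the curl exchanges the toroidal and poloidal components. For symmetric $u$ we have, in the sense of distributions,
\begin{equation}\label{curl}
\nabla\times(ue_\varphi)=R^{-1}\nabla(Ru)\times e_\varphi,\qquad \nabla\times\nabla\times(ue_\varphi)=(-\Delta u+R^{-2}u)\,e_\varphi.
\end{equation}
We regard $\cK$ as an operator from $L^2_\tau(\Omega)$, with domain $H^1_\tau$, to the space $L^2_{\rm pol}$ of square integrable symmetric poloidal fields.

\begin{lemma}\label{lem-K}
Let $u,\eta\in L^2_\tau(\Omega)$ and $\tE\in L^2_{\rm pol}$, all extended by zero outside $\Omega$.

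(i) The curl of $ue_\varphi$ in $\Omega$ is square integrable if and only if $u\in H^1_\tau$. Its curl in $\RR^3$ is square integrable if and only if $u\in H^1_{0,\tau}$.

(ii) $\cK^*\tE=\eta$ if and only if $\nabla\times\tE=\eta e_\varphi$ in $\RR^3$.

(iii) $\ker\cK^*=\{\nabla\phi:\ \phi\in H^1_{0,\tau}\}$.
\end{lemma}

\begin{proof}
Since $\nabla(Ru)$ is orthogonal to $e_\varphi$, the first curl in \eqref{curl} has length $|\nabla(Ru)|/R$. As $R\ge a-1>0$ on $\Omega$, this gives {\em(i)}. Both statements in {\em(ii)} say that $(\tE,\nabla\times(\psi e_\varphi))=(\eta,\psi)$ for all symmetric $\psi\in C^\infty(\overline\Omega)$, and these functions are dense in $H^1_\tau$.

If $\cK^*\tE=0$, then $\tE$ is curl-free in $\RR^3$, so $\tE=\nabla\phi$ with $\phi\in H^1_{\rm loc}(\RR^3)$. The exterior of $\Omega$ is connected, so we may take $\phi=0$ there. This determines $\phi$, which is therefore symmetric and belongs to $H^1_0(\Omega)$. The reverse inclusion follows from {\em(ii)}.
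\end{proof}

\subsection{Growing modes}

\begin{lemma}\label{lem-modes}
Let $\re\lambda>0$. The growing modes with exponent $\lambda$ are in one-to-one correspondence with the nonzero $\xi=(u,y,b)\in\cY$ such that
\begin{equation}\label{eigen}
\cW(\xi,\xi')+\lambda^2(\xi,\xi')=0\qquad\text{for all }\xi'\in\cY.
\end{equation}
The correspondence is given by
\begin{equation}\label{mode}
f^\pm=\pm\big(|\mu_e^\pm|(\lambda y^\pm-g^\pm)+R\mu_p^\pm u\big),\qquad \vE=\tE-\lambda ue_\varphi,\qquad \vB=\tB+\lambda be_\varphi,
\end{equation}
where
\begin{equation}\label{constit}
g=\hat v_\varphi u+\oD y,\qquad \tE=\cK b-\cJ y,\qquad \tB=\cK u.
\end{equation}
\end{lemma}

\begin{proof}
Any $f^\pm\in\cH^\pm$ and $\vE,\vB\in L^2_\tau$ can be written uniquely in the form \eqref{mode}, with $u,b\in L^2_\tau$, with $\tE,\tB\in L^2_{\rm pol}$, and with $y$ odd and $g$ even, both locally integrable. Conversely, if $\xi\in\cY$, then \eqref{mode} and \eqref{constit} define $f^\pm\in\cH^\pm$ and $\vE,\vB\in L^2_\tau$, because $\mu_e^\pm$ and $\mu_p^\pm$ are bounded. We rewrite the equations one at a time. Each step is an equivalence.

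\smallskip
{\em Faraday's law.} By Lemma~\ref{lem-K}, the poloidal and toroidal parts of $\nabla\times\vE+\lambda\vB=0$ in $\RR^3$ say that $u\in H^1_{0,\tau}$, $\tB=\cK u$, and
\begin{equation}\label{EL-b}
\cK^*\tE+\lambda^2b=0.
\end{equation}

{\em The Vlasov equation.} We have $\nabla_vf^{0,\pm}=\mu_e^\pm\hat v+R\mu_p^\pm e_\varphi$. By \eqref{curl},
$$
R\,e_\varphi\cdot(\vE+\hat v\times\vB)=-(\lambda+\hat v\cdot\nabla)(Ru).
$$
By Lemma~\ref{lem-basic}, the right side of \eqref{vlasov} therefore equals
$$
\pm\big(|\mu_e^\pm|\,\hat v\cdot\vE+(\lambda+\oD^\pm)(R\mu_p^\pm u)\big),
$$
and \eqref{vlasov} is equivalent to $(\lambda+\oD)(\lambda y-g)=\hat v\cdot\vE$. Corollary~\ref{cor-skew} shows that $y,g\in\dom\oD$. The even part of the equation is $g=\hat v_\varphi u+\oD y$, and the odd part is
\begin{equation}\label{EL-y}
-\oD g-\hat v\cdot\tE+\lambda^2y=0.
\end{equation}

{\em Amp\`ere's law.} Since $y,g\in\cH$, the moments $\rho$ and $\vj$ belong to $L^2(\Omega)$, and $\vj=\lambda\cJ y-\cJ g+mue_\varphi$. By Lemma~\ref{lem-K}{\em(i)}, the poloidal part of $\nabla\times\vB-\lambda\vE=\vj$ says that $b\in H^1_\tau$ and $\tE=\cK b-\cJ y$. By \eqref{curl}, the toroidal part is
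\begin{equation}\label{EL-u}
(-\Delta+R^{-2}-m)u+e_\varphi\cdot\cJ g+\lambda^2u=0\qquad\text{in }\Omega.
\end{equation}

{\em The divergence constraints.} These follow from the other equations. Faraday's law gives $\nabla\cdot\vB=0$ in $\RR^3$. Next, $\int\partial_{v_\varphi}f^{0,\pm}\dd v=0$ gives $\int R\mu_p^\pm\dd v=\int|\mu_e^\pm|\hat v_\varphi\dd v$. So for symmetric $\psi\in C_c^\infty(\Omega)$, using that $y$ is odd,
$$
(\rho,\psi)=\langle\lambda y-g+\hat v_\varphi u,\psi\rangle=-\langle\oD y,\psi\rangle=(\cJ y,\nabla\psi)=(\cK b-\tE,\nabla\psi)=-(\vE,\nabla\psi).
$$

We have shown that \eqref{vlasov}--\eqref{ampere} hold exactly when $\xi\in\cY$ and \eqref{constit}--\eqref{EL-u} hold. Finally, with the notation \eqref{constit}, the left side of \eqref{eigen} is
\begin{align*}
&(\nabla u,\nabla u')+\big((R^{-2}-m+\lambda^2)u+e_\varphi\cdot\cJ g,\,u'\big)\\
&\qquad+\langle g,\oD y'\rangle+\langle\lambda^2y-\hat v\cdot\tE,\,y'\rangle\\
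&\qquad+(\tE,\cK b')+\lambda^2(b,b').
\end{align*}
The first line vanishes for all $u'$ exactly when \eqref{EL-u} holds, and the third vanishes for all $b'$ exactly when \eqref{EL-b} holds. The second line is automatically zero for even $y'\in\dom\oD$. Since $\oD^*=-\oD$, it vanishes for all odd $y'$ exactly when $g\in\dom\oD$ and \eqref{EL-y} holds.
\end{proof}

\section{Linear stability}\label{sec-stab}

\subsection{Growing modes are pure}

Given a growing mode, take $\xi'=\xi$ in \eqref{eigen} to get
\begin{equation}\label{rayleigh}
\lambda^2\|\xi\|^2=-\cW(\xi).
\end{equation}
Thus $\lambda^2$ is real. Since $\re\lambda>0$, the exponent $\lambda$ is real. This proves Theorem~\ref{thm-main}{\em(ii)}.

\subsection{Minimization}

\begin{lemma}\label{lem-min}
For every $u\in H^1_{0,\tau}$ we have $\inf_{y,b}\cW(u,y,b)=\cL^0[u]$.
\end{lemma}

\begin{proof}
We work in the Hilbert space $\cH_{\rm ev}\oplus L^2_{\rm pol}$, where $\cH_{\rm ev}$ is the even part of $\cH$. The infimum of the last two terms of \eqref{W} is the squared distance from $(\hat v_\varphi u,0)$ to the subspace
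$$
\cM=\{(\oD y,\ \cK b-\cJ y):\ y\in\dom\oD\text{ odd},\ b\in H^1_\tau\}.
$$
This is the squared norm of the projection of $(\hat v_\varphi u,0)$ onto $\cM^\perp$.

A pair $(g,\tE)$ is orthogonal to $\cM$ exactly when $\cK^*\tE=0$ and $\oD g=-\hat v\cdot\tE$. By Lemma~\ref{lem-K}{\em(iii)}, the first condition means that $\tE=-\nabla\phi$ with $\phi\in H^1_{0,\tau}$. The second then reads $\oD(g-\phi)=0$. Hence $\cM^\perp$ is the orthogonal sum
$$
\cM^\perp=\{(g_0,0):\ g_0\in\ker\oD\text{ even}\}\ \oplus\ \{((1-\cP)\phi,-\nabla\phi):\ \phi\in H^1_{0,\tau}\}.
$$
The projection of $(\hat v_\varphi u,0)$ onto the first summand is $(\cP(\hat v_\varphi u),0)$. Its projection onto the second is given by the $\phi$ for which
$$
\langle(1-\cP)\phi,(1-\cP)\psi\rangle+(\nabla\phi,\nabla\psi)=\langle\hat v_\varphi u,(1-\cP)\psi\rangle\qquad\text{for all }\psi\in H^1_{0,\tau}.
$$
By \eqref{ops} this equation is $-\cA_1^0\phi=(\cB^0)^*u$. Taking $\psi=\phi$, we see that the second projection has squared norm $(u,\cB^0\phi)=-(\cB^0(\cA_1^0)^{-1}(\cB^0)^*u,u)$. Altogether,
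$$
\inf_{y,b}\cW(u,y,b)=\int_\Omega\Big(|\nabla u|^2+(R^{-2}-m)|u|^2\Big)\dd x+\|\cP(\hat v_\varphi u)\|_\cH^2-(\cB^0(\cA_1^0)^{-1}(\cB^0)^*u,u).
$$
The first two terms make up the quadratic form of $\cA_2^0$, so the sum is $\cL^0[u]$.
\end{proof}

\subsection{Proof of stability}

Suppose that a growing mode exists. Then $\lambda>0$, and Lemma~\ref{lem-min} and \eqref{rayleigh} give
$$
\cL^0[u]\le\cW(\xi)=-\lambda^2\|\xi\|^2<0.
$$
So $\cL^0\not\ge0$. This proves Theorem~\ref{thm-main}{\em(i)}.

\section{Linear instability}\label{sec-instab}

Assume that $\cL^0\not\ge0$. By Lemma~\ref{lem-min}, $\cW$ takes a negative value. Also $\cW(\xi)\ge-\|m\|_{L^\infty}\|\xi\|^2$. We may therefore define $\lambda_*>0$ by
$$
-\lambda_*^2=\inf\{\cW(\xi):\ \xi\in\cY,\ \|\xi\|=1\}.
$$

\begin{lemma}\label{lem-exist}
The infimum is attained at some $\xi\in\cY$, and $\xi$ solves \eqref{eigen} with $\lambda=\lambda_*$.
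\end{lemma}

\begin{proof}
Give $\cY$ the $H^1$ norm in $u$ and $b$, and the graph norm of $\oD$ in $y$. It is then a Hilbert space. Let $\xi_n=(u_n,y_n,b_n)$ be a minimizing sequence with $\|\xi_n\|=1$. By \eqref{W} and the boundedness of $m$ and $\cJ$, the sequences $\nabla u_n$, $\oD y_n$ and $\cK b_n$ are bounded. By \eqref{curl}, so is $\nabla b_n$. After passing to a subsequence, $\xi_n$ converges weakly in $\cY$ to some $\xi=(u,y,b)$, and $u_n\to u$ in $L^2(\Omega)$ by Rellich's theorem.

The term $\int m|u_n|^2\dd x$ therefore converges. The other terms of $\cW$ are continuous nonnegative quadratic forms on $\cY$, as is $\|\cdot\|^2$, so they are weakly lower semicontinuous. Hence
$$
\cW(\xi)\le-\lambda_*^2<0,\qquad\|\xi\|\le1.
$$
The definition of $\lambda_*$ gives $\cW(\xi)\ge-\lambda_*^2\|\xi\|^2$. Thus $\|\xi\|=1$ and $\cW(\xi)=-\lambda_*^2$. The Hermitian form $\cW+\lambda_*^2\|\cdot\|^2$ is nonnegative on $\cY$ and vanishes at $\xi$. Its Cauchy--Schwarz inequality yields \eqref{eigen}.
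\end{proof}

By Lemma~\ref{lem-modes}, the minimizer defines a growing mode with exponent $\lambda_*$. This proves Theorem~\ref{thm-main}{\em(iii)}. By \eqref{rayleigh}, every growing mode has $\lambda\le\lambda_*$, which proves Theorem~\ref{thm-rate}.

\appendix

\section{Equilibria}\label{app-eq}

We check that $\vE^0,\vB^0\in C^1(\overline\Omega)$. The right sides of \eqref{equil-eq} are bounded and the boundary data are smooth. The $W^{2,q}$ theory of the Dirichlet problem \cite[Chapter~9]{GT} gives $\phi^0,A^0_\varphi\in C^1(\overline\Omega)$. Then \eqref{mu} implies, for $0<\alpha<\min(1,\gamma-3)$,
$$
|f^{0,\pm}(x,v)-f^{0,\pm}(x',v)|\le C\langle v\rangle^{-\gamma}\min\big(1,\langle v\rangle|x-x'|\big)\le C\langle v\rangle^{\alpha-\gamma}|x-x'|^\alpha.
$$
The last bound is integrable in $v$, so the right sides of \eqref{equil-eq} lie in $C^\alpha(\overline\Omega)$. Schauder theory \cite[Chapter~6]{GT} gives $\phi^0,A^0_\varphi\in C^{2,\alpha}(\overline\Omega)$.

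\section{Potentials}\label{app-pot}

This appendix is not needed for the proof. It relates our growing modes to the potentials of \cite{NS}, where $\vE=-\nabla\phi-\lambda\vA$, $\vB=\nabla\times\vA$, $\nabla\cdot\vA=0$, and
\begin{equation}\label{pot-bc}
\phi=A_\theta=A_\varphi=0,\qquad\partial_rA_r+\frac{a+2\cos\theta}{a+\cos\theta}A_r=0\qquad\text{on }\partial\Omega.
\end{equation}
Fields of this form satisfy \eqref{faraday}. Conversely, given a growing mode, let $\phi\in\cX$ solve $-\Delta\phi=\rho$ and put $\vA=-(\vE+\nabla\phi)/\lambda$. Then $\nabla\cdot\vA=0$, $\nabla\times\vA=\vB$, and $\vA\times n=0$.

On a smooth bounded domain, an $L^2$ field belongs to $H^k$, $k\ge1$, if its curl and divergence belong to $H^{k-1}$ and either its normal or its tangential trace vanishes \cite[Section~2]{ABDG}. Since $\rho,\vj\in L^2$, this gives $\vE,\vB\in H^1$ and then $\vA\in H^2$. The last condition in \eqref{pot-bc} is the trace of $\nabla\cdot\vA=0$, because $A_\theta$ vanishes on $\partial\Omega$. So the two formulations have the same growing modes.

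\end{document}
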